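\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{notn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lie}{Lie}

\title{A First-Order Method for Effective Monodromy Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
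Let $f : X \to S$ be a smooth projective family over a ring of $N$-integers. To bound the integral points of $S$ by the method of Lawrence and Venkatesh, one needs a lower bound for an integer $\Delta_d$, which compares monodromy orbits with period images over all subvarieties of dimension greater than $d$. Urbanik proved that $\Delta_d$ can be effectively approximated from below, and computed when the period map is quasi-finite. We give a short proof which computes $\Delta_d$ for every period map, by reading it off from the ranks of finitely many explicit matrices. The proof uses no jet spaces, Hilbert schemes, o-minimality or classification of Mumford--Tate groups, and it quotes no functional transcendence theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K \subset \C$ be a number field, and let $f : X \to S$ be a smooth projective family over $\mathcal{O}_{K,N} = \mathcal{O}_K[N^{-1}]$ whose base is smooth and quasi-projective. Fix a degree $i$. The local system $\mathbb{V} = R^i f_* \mathbb{Z}$, taken modulo torsion, underlies a polarizable variation of Hodge structure on $S_\C$. We write $F^\bullet_s$ for its Hodge flag at $s$, and $\varphi : S(\C) \to \Gamma \backslash D$ for its period map. The method of Lawrence and Venkatesh \cite{LV} constrains the integral points on a subvariety $Z$ when monodromy along $Z$ moves the Hodge flag through a space much larger than $\varphi(Z)$. The relevant invariants are the following.

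\begin{defn}
For an irreducible subvariety $Z \subset S_\C$ with normalization $Z^{\mathrm{nor}}$, take the Zariski closure of the image of $\pi_1(Z^{\mathrm{nor}})$ acting on a fibre of $\mathbb{V}_\C$, and let $\mathbf{H}_Z$ be its identity component. For $s \in Z(\C)$ and an integer $d < \dim S_\C$, put
\[ \delta(Z) = \dim (\mathbf{H}_Z \cdot F^\bullet_s) - \dim \varphi(Z), \qquad \Delta_d = \min_{\dim Z > d} \delta(Z) . \]
\end{defn}

\noindent By Lemma \ref{orbitlem} below, $\delta(Z)$ does not depend on $s$. A sufficiently large lower bound for $\Delta_d$ forces the Zariski closure of $S(\mathcal{O}_{K,N})$ to have dimension at most $d$; see \cite[Prop.~5.1]{U1} for the exact statement. Our subject is the computation of this bound. We prove:

\begin{thm}
\label{mainthm}
There is a terminating algorithm which, given $f$, $i$ and $d$, computes $\Delta_d$.
\end{thm}

\begin{rem}
This contains the main theorem of Urbanik \cite[Thm.~1.2]{U1}. That theorem effectively produces integers $\kappa(1) \leq \kappa(2) \leq \cdots < \Delta_d$ with $\kappa(r_0) = \Delta_d - 1$ for some $r_0$, and determines $r_0$ when $\varphi$ is quasi-finite. Given Theorem \ref{mainthm}, one outputs $\kappa(r) = \Delta_d - 1$ for all $r$ and takes $r_0 = 1$, with no hypothesis on $\varphi$. Urbanik already anticipated that quasi-finiteness could be removed.
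\end{rem}

\subsection{Earlier Approaches}

The proof in \cite{U1} has three parts. It first lists the possible monodromy orbits up to translation, which rests on an effective finiteness theorem for Mumford--Tate groups. It then obtains lower bounds for $\Delta_d$ from conditions on jets of increasing order, which are interpreted using the Ax--Schanuel theorem of Bakker and Tsimerman \cite{BT} and the algebraicity of period images \cite{BBT}. Finally, it obtains upper bounds from a separate search for weakly special subvarieties in the Hilbert scheme. Each part depends on algorithms developed in \cite{U2}.

The work closest to ours in method uses the foliation of a principal bundle by flat sections. Binyamini and Daw \cite{BD} compute the weakly optimal subvarieties of a subvariety of a Shimura variety by intersecting leaves with subvarieties indexed by a Chow variety. Baldi and Urbanik \cite{BU} compute the families of maximal atypical subvarieties for any admissible graded-polarizable integral variation of mixed Hodge structure. Their main tool is a version in families of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. These algorithms terminate and describe whole families of subvarieties, so the contribution we claim is the simplicity of the proof rather than termination itself.

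We borrow two ideas. From \cite{BD,BU} we take the use of the frame bundle together with a parameter space larger than necessary, called an over-parameterization in \cite{BU}. From the proof of \cite[Thm.~A]{BCFN}, which descends from Ax \cite{Ax}, we take the argument that the connection form on a suitable subvariety has a constant Lie algebra as its image, and that this Lie algebra controls the monodromy. The implication (ii) $\Rightarrow$ (i) of Proposition \ref{keyprop} is a statement of Ax--Schanuel type, and we prove it in full by that argument.

\subsection{Outline of the Method}

The algorithm has two steps.

\begin{quote}
\textbf{Step One:} For each $a$ up to the dimension of the flag variety, write down the variety $Y_a$ of frames whose Hodge flag is expressed as a product of $a$ exponentials of nilpotent matrices applied to a fixed flag.
\end{quote}

\noindent Monodromy groups are semisimple, so such products give charts on all $a$-dimensional monodromy orbits. This replaces the classification of orbits.

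\begin{quote}
\textbf{Step Two:} Cut $Y_a$ into finitely many pieces on which four explicit matrices have constant rank.
\end{quote}

\noindent On each piece we look at the tangent vectors which are horizontal for the connection and keep the nilpotent matrices fixed. The ranks tell us the dimension $n$ of the image of these vectors in the tangent space of $S$, and the dimension $e$ of their image under the derivative of the period map. We will show that $\Delta_d$ is the least value of $a - e$ over the pieces with $n > d$.

Since this is an exact formula, no separate search for upper bounds is needed. Since it is proved by counting dimensions in a single tangent space, the fibres of $\varphi$ need no special treatment.

\section{Monodromy Orbits and Nilpotent Charts}

In this section we carry out Step One. Unless a field is specified, varieties and points are complex.

\subsection{Period Matrices}

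Let $\mathcal{H} = R^i f_* \Omega^\bullet_{X/S}$, with its Hodge filtration $F^\bullet$ and Gauss--Manin connection $\nabla$. As in \cite{U1}, the algorithm starts from these algebraic data. Precisely, from equations for $f$ one can compute a finite affine open cover of $S_K$, presentations of $(\mathcal{H}, F^\bullet, \nabla)$ over $K$ on its members, and, after refining the cover, bases of the graded pieces of $F^\bullet$ \cite[\S2]{U2}. This preparation of the input is all that we use from \cite{U2}.

Until \S\ref{mainsec} we replace $S$ by one member of the cover. Thus $S$ is a smooth affine $K$-variety, and $\mathcal{H}$ has a frame $v = (v^1, \ldots, v^m)$ in which each step of $F^\bullet$ is spanned by an initial segment. Write $\nabla v = vA$, where $A$ is a matrix of algebraic $1$-forms.

\begin{notn}
Let $G = \GL_m$ and $\fg = \Lie G$. The frame $v$ identifies the Hodge filtration with a fixed coordinate flag $F$ in $\C^m$. Let $\check{L} = G \cdot F$ be the flag variety and $\fp \subset \fg$ the stabilizer of $F$, so that $T_F \check{L} = \fg/\fp$. We put
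\[ \theta = A \bmod \fp , \]
a $1$-form on $S$ with values in $\fg/\fp$. Pullbacks of forms keep their names.
\end{notn}

Let $V \to S$ be a morphism from a smooth irreducible quasi-projective variety, with universal cover $\widetilde{V}$. Expressing $v$ in a flat frame gives a \emph{period matrix} $M : \widetilde{V} \to G$, whose value at one point may be chosen freely. It satisfies
\[ \dd M = MA, \qquad M(\gamma z) = \rho(\gamma) M(z) \quad (\gamma \in \pi_1(V)), \]
where $\rho$ is the monodromy representation. In the flat frame the Hodge flag is $\psi = M \cdot F$, and up to translation by $G$ the map $\psi$ lifts $\varphi$. Its differential, translated to $F$ by $M^{-1}$, is $\theta$. As $D \to \Gamma \backslash D$ has discrete fibres, every irreducible $Z \subset S$ with smooth locus $Z^{\mathrm{sm}}$ satisfies
\begin{equation}
\label{perdim}
\dim \varphi(Z) = \max_{s \in Z^{\mathrm{sm}}} \dim \theta(T_s Z) ,
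\end{equation}
and the maximum is attained on a dense Zariski open set.

\subsection{Basic Properties of Orbits}

We need two classical theorems of Hodge theory. Let $H \subset G$ be the identity component of the Zariski closure of $\rho(\pi_1(V))$. The first is Deligne's theorem that $H$ is semisimple \cite[Cor.~4.2.9]{Del}. The second is the theorem of the fixed part: the monodromy invariants in a polarizable variation of Hodge structure on $V$ form a constant subvariation \cite[Thm.~7.22]{Sch}. They have the following well-known consequence (cf.\ \cite[III.A]{GGK}), which we prove for completeness.

\begin{lem}
\label{orbitlem}
Let $Z$ be the Zariski closure of the image of $V \to S$. Then $\psi(\widetilde{V})$ lies in a single $H$-orbit, whose dimension equals $\dim(\mathbf{H}_Z \cdot F^\bullet_s)$ for every $s \in Z(\C)$.
\end{lem}

\begin{proof}
After a finite \'etale cover we may assume that $\rho$ takes values in $H$. For $z \in \widetilde{V}$, let $\chi_z : \mathbb{G}_m \to G$ be the cocharacter with weight $p$ on the $(p,q)$-part of the Hodge structure at $z$. Fix $z_0 \in \widetilde{V}$. By the theorem of the fixed part, $\chi_z$ preserves the $H$-invariants in every tensor space built from $\C^m$ and its dual, and acts on them independently of $z$. A reductive group is the pointwise stabilizer of its invariant tensors \cite[Prop.~3.1]{Del2}. Hence $\chi_{z_0}$ normalizes $H$, and every $\chi_z$ takes values in the connected reductive group $H' = H \cdot \chi_{z_0}(\mathbb{G}_m)$.

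The derivatives $\chi_z'(1) \in \Lie H'$ are semisimple, have the same eigenvalues, and vary continuously with $z$. Semisimple elements with given eigenvalues form finitely many $H'$-conjugacy classes, as each class meets a fixed Cartan subalgebra, and these classes are closed. So all the $\chi'_z(1)$ are $H'$-conjugate. Their eigenspaces determine the Hodge flags, whence $\psi(z) \in H' \cdot \psi(z_0) = H \cdot \psi(z_0)$.

The map $V \to Z$ factors through $Z^{\mathrm{nor}}$. For a dominant morphism of irreducible normal varieties, the image of the fundamental group has finite index \cite[2.10]{Kol}. This identifies $H$ with $\mathbf{H}_Z$, and gives the equality of dimensions for $s$ in the image of $V$. Applying this to a resolution of singularities of $Z$ shows that $\dim(\mathbf{H}_Z \cdot F^\bullet_s)$ is independent of $s$.
\end{proof}

\noindent This proof does not use the frame $v$, so it also applies to the original base $S$. In particular, $\delta(Z)$ is unchanged when $Z$ is replaced by a dense Zariski open subset.

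\subsection{Parametrizing the Orbits}

For nilpotent matrices $x = (x_1, \ldots, x_a) \in \fg^a$ and $t \in \mathbb{A}^a$, set
\[ E(x,t) = \exp(t_1 x_1) \cdots \exp(t_a x_a) . \]
Each series stops before degree $m$, so $E$ is a polynomial. For $a = 0$ it is the identity.

\begin{defn}
For $0 \leq a \leq \dim \check{L}$, let
\[ Y_a = \big\{ (s,g,x,t) \in S \times G \times \fg^a \times \mathbb{A}^a \; : \; x_1^m = \cdots = x_a^m = 0, \;\; g \cdot F = E(x,t) \cdot F \big\} , \]
and let $\pi : Y_a \to S$ be the projection.
\end{defn}

\noindent The last condition says that $g^{-1} E(x,t)$ is block upper triangular, so $Y_a$ is an affine variety with explicit equations over $K$.

\begin{lem}
\label{chartlem}
Let $Z \subset S$ be irreducible, and let $a = \dim (\mathbf{H}_Z \cdot F^\bullet_s)$. There are a ball $B \subset Z^{\mathrm{sm}}(\C)$ and a holomorphic map
\[ \sigma : B \to Y_a, \qquad \sigma(s) = (s, M(s), x, t(s)) , \]
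in which $M$ is a period matrix and $x$ is constant.
\end{lem}

\begin{proof}
Take $V = Z^{\mathrm{sm}}$, and choose $M$ to be the identity at the centre of a small ball $B$. By Lemma \ref{orbitlem}, $\psi$ maps $B$ into the $a$-dimensional locally closed submanifold $H \cdot F$ of $\check{L}$. The semisimple Lie algebra $\Lie H$ is spanned by its nilpotent matrices, because their span is an ideal containing every root vector. Choose nilpotent $x_1, \ldots, x_a \in \Lie H$ whose images form a basis of $T_F(H \cdot F)$. By the inverse function theorem, $t \mapsto E(x,t) \cdot F$ is a chart of $H \cdot F$ near $t = 0$. Shrink $B$, and let $t(s)$ be the coordinates of $\psi(s)$ in this chart.
\end{proof}

\section{The Connection Form and a Rank Criterion}

In this section we carry out Step Two, and relate its output to $\delta$.

\subsection{Computing Strata}

On $S \times G$, and by pullback on $Y_a$, consider the algebraic $\fg$-valued $1$-form
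\[ \omega = g \, (g^{-1} \dd g - A) \, g^{-1} . \]
If $M$ is a period matrix and $c = gM^{-1}$, then $\dd M = MA$ gives
\begin{equation}
\label{mc}
\omega = \dd c \cdot c^{-1}, \qquad \text{and hence} \qquad \dd \omega = \omega \wedge \omega .
\end{equation}

\begin{defn}
For a smooth irreducible locally closed subvariety $V \subset Y_a$ and $y \in V$, let
\[ \cD_y V = \{ \xi \in T_y V : \omega(\xi) = 0, \; \dd x(\xi) = 0 \} . \]
We call $V$ a \emph{stratum of rank $(n,e)$} if, for all $y \in V$,
\[ \dim \dd\pi(\cD_y V) = n \qquad \text{and} \qquad \dim \theta(\cD_y V) = e . \]
\end{defn}

\noindent A non-empty Zariski open subset of a stratum is a stratum of the same rank.

\begin{lem}
\label{stratlem}
There is an algorithm which writes any closed subvariety $W \subset Y_a$ defined over $\Qbar$ as a finite union of strata defined over $\Qbar$, and computes their ranks.
\end{lem}

\begin{proof}
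We use induction on $\dim W$. The prime ideals of the irreducible components of $W$ over $\Qbar$ can be computed \cite{Sei}, so assume $W$ is irreducible. Embed $Y_a$ in an affine space, and represent each $1$-form by a row of polynomials. Consider four matrices:
\begin{itemize}
\item $J_0$ is the Jacobian matrix of generators of the ideal of $W$;
\item $J_1$ is $J_0$ with rows added for the components of $\omega$ and $\dd x$;
\item $J_2$ is $J_1$ with rows added for the differentials of the coordinates on $S$;
\item $J_3$ is $J_1$ with rows added for the components of $\theta$.
\end{itemize}
In each, find a minor of the largest size which does not vanish identically on $W$, the empty minor being $1$. Let $h$ be the product of these four minors. All four matrices have constant rank on the complex points of $V = W \setminus \{ h = 0 \}$. Hence $V$ is smooth, $\cD_y V = \ker J_1(y)$, and $V$ is a stratum of rank
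\[ (n,e) = (\rk J_2 - \rk J_1, \; \rk J_3 - \rk J_1) . \]
The remainder $W \cap \{ h = 0 \}$ is empty or has smaller dimension.
\end{proof}

\subsection{Ranks and Monodromy}

\begin{prop}
\label{keyprop}
For each $0 \leq a \leq \dim \check{L}$, let $\mathcal{S}_a$ be a finite set of strata covering $Y_a$. For integers $d$ and $k$, the following are equivalent:
\begin{itemize}
\item[(i)] some irreducible subvariety $Z \subset S_\C$ has $\dim Z > d$ and $\delta(Z) \leq k$;
\item[(ii)] for some $a$, some $V \in \mathcal{S}_a$ has rank $(n,e)$ with $n > d$ and $a - e \leq k$.
\end{itemize}
\end{prop}

\begin{proof}[Proof that (i) implies (ii)]
Take $a$ and $\sigma : B \to Y_a$ from Lemma \ref{chartlem}. The finitely many locally closed sets $\sigma^{-1}(V)$, for $V \in \mathcal{S}_a$, cover $B$, so one of them has non-empty interior. Choose $s$ in that interior attaining the maximum in \eqref{perdim}. Both $\omega$ and $\dd x$ pull back to zero under $\sigma$, so $\dd\sigma(T_s Z) \subset \cD_{\sigma(s)} V$. Applying $\dd\pi$ gives $n \geq \dim Z > d$. Applying $\theta$ gives $e \geq \dim \varphi(Z)$, so $a - e \leq \delta(Z) \leq k$.
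\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Among all strata of rank $(n,e)$ in $Y_a$, whether or not they belong to $\mathcal{S}_a$, choose one of least dimension and call it $V$. Let $Z$ be the Zariski closure of $\pi(V)$. We will show that $\dim Z \geq n$ and $\delta(Z) \leq a - e$. We may replace $V$ by a dense Zariski open subset at any time.

\medskip
\noindent \emph{(1) A regular function $u$ on $V$ whose differential kills every $\cD_y V$ is constant.}

Otherwise, shrink $V$ so that $\dd u$ vanishes nowhere, and let $V'$ be a component of a non-empty fibre of $u$. Then $V'$ is smooth, and $T_y V' = \ker \dd u$ contains $\cD_y V$ for $y \in V'$. So $\cD_y V' = \cD_y V$, and $V'$ is a stratum of rank $(n,e)$ of smaller dimension, a contradiction.

In particular $x$ is constant on $V$, and so $\cD_y V$ is the kernel of $\omega$ on $T_y V$.

\medskip
\noindent \emph{(2) The image $\fk = \omega(T_y V)$ is independent of $y$, and is a Lie subalgebra of $\fg$.}

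Let $\omega_1, \ldots, \omega_{m^2}$ be the entries of $\omega$ restricted to $V$. After reordering them and shrinking $V$, we may assume that $\omega_1, \ldots, \omega_r$ are independent at every point, and that
\begin{equation}
\label{relations}
\omega_j = \sum_{\ell \leq r} u_{j\ell} \, \omega_\ell \qquad (j > r)
\end{equation}
for regular functions $u_{j\ell}$. The spaces $\cD_y V$ now form a vector bundle. If $\xi$ is a local section of it, Cartan's formula and \eqref{mc} show that the Lie derivative
\[ L_\xi \omega = \dd(\omega(\xi)) + \iota_\xi(\omega \wedge \omega) \]
is zero. Applying $L_\xi$ to \eqref{relations} gives $\sum_\ell \xi(u_{j\ell}) \, \omega_\ell = 0$, so $\xi(u_{j\ell}) = 0$. By (1), the $u_{j\ell}$ are constant. Thus $\omega(T_y V)$ is the fixed $r$-dimensional subspace $\fk \subset \fg$ cut out by the relations \eqref{relations}.

Given $b, b' \in \fk$, choose local vector fields $\xi, \xi'$ on $V$ with $\omega(\xi) = b$ and $\omega(\xi') = b'$ identically. Then \eqref{mc} gives
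\[ [b,b'] = \dd\omega(\xi,\xi') = -\omega([\xi,\xi']) \in \fk . \]

\medskip
Now fix a point $y_0 = (s_0, g_0, x, t_0) \in V$ with $s_0 \in Z^{\mathrm{sm}}$, and a point $z_0 \in \widetilde{V}$ above it. Choose the period matrix $M$ on $\widetilde{V}$ with $M(z_0) = g_0$. This determines $\rho$ and $H$, and we put $\fh = \Lie H$.

\medskip
\noindent \emph{(3) We have $\fh \subset \fk$.}

By a theorem of Chevalley \cite[Cor.~7.9]{Bor}, any Lie subalgebra $\fk \subset \fg$ lies in the Lie algebra $\fg'$ of an algebraic subgroup $G' \subset G$ with $[\fg', \fg'] = [\fk,\fk]$. The function $c = gM^{-1}$ on $\widetilde{V}$ has $c(z_0) = 1$, and $\dd c \cdot c^{-1} = \omega$ takes values in $\fg'$. The induced map $\widetilde{V} \to G' \backslash G$ therefore has zero differential, and $c$ takes values in $G'$. Since $c(\gamma z_0) = \rho(\gamma)^{-1}$ for $\gamma \in \pi_1(V)$, we get $H \subset G'$. As $\fh$ is semisimple,
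\[ \fh = [\fh,\fh] \subset [\fg',\fg'] \subset \fk . \]

\medskip
\noindent \emph{(4) Counting dimensions.}

Write $T = T_{y_0} V$. We have $\dd\pi(T) \subset T_{s_0} Z$, so $n \leq \dim Z$, and $\dim \theta(T) \leq \dim \varphi(Z)$ by \eqref{perdim}.

Let $\mu : T \to \fg/\fp$ be the reduction of $g^{-1} \dd g$ modulo $\fp$. This is the differential of the map $g \cdot F : V \to \check{L}$, translated by $g_0^{-1}$. Since $g \cdot F = E(x,t) \cdot F$ and $x$ is constant, that map factors through $t \in \mathbb{A}^a$. Hence $\dim \mu(T) \leq a$.

By the definition of $\omega$, on $T$ we have
\[ g_0^{-1} \omega \, g_0 \bmod \fp \; = \; \mu - \theta . \]
This has two consequences. First, $\mu$ and $\theta$ agree on $\cD_{y_0} V$, so $\mu(T) \cap \theta(T)$ has dimension at least $e$. Second, by (3), the sum $\mu(T) + \theta(T)$ contains the image of $g_0^{-1} \fh g_0$ in $\fg/\fp$. That image is a translate of the tangent space to the $H$-orbit of $g_0 \cdot F = \psi(z_0)$. Lemma \ref{orbitlem} now gives
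\[ \dim (\mathbf{H}_Z \cdot F^\bullet_{s_0}) \; \leq \; \dim \big( \mu(T) + \theta(T) \big) \; \leq \; a + \dim \varphi(Z) - e . \]
Thus $\delta(Z) \leq a - e \leq k$ and $\dim Z \geq n > d$.
\end{proof}

\section{Main Results}
\label{mainsec}

\subsection{A Formula for \texorpdfstring{$\Delta_d$}{the Bound}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Return to the original base $S$ and its finite affine cover. Every irreducible $Z \subset S_\C$ meets some member of the cover, and intersecting with that member changes neither $\dim Z$ nor $\delta(Z)$. So $\Delta_d$ is the least of the corresponding numbers for the members of the cover, where an empty minimum is $+\infty$.

On each member, apply Lemma \ref{stratlem} to $Y_a$ for $0 \leq a \leq \dim \check{L}$, obtaining finite sets $\mathcal{S}_a$ of strata together with their ranks. By Proposition \ref{keyprop}, the number attached to that member is
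\[ \min \big\{ a - e \; : \; 0 \leq a \leq \dim \check{L}, \;\; V \in \mathcal{S}_a \text{ has rank } (n,e), \;\; n > d \big\} . \]
This is the minimum of a finite list of integers which we have computed.
\end{proof}

\subsection{Zariski Closures of Period Images}

For the diophantine application, \cite[Thm.~1.3]{U1} restates the result with $\delta(Z)$ replaced by
\[ \dim \overline{\psi(B)}^{\mathrm{Zar}} - \dim \psi(B) , \]
where $\psi$ is a local period map on a neighbourhood $B \subset Z(\C)$. Theorem \ref{mainthm} covers this form as well.

Indeed, $\dim \psi(B) = \dim \varphi(Z)$, and shrinking $B$ cannot enlarge the Zariski closure. In taking the minimum we may therefore assume that $B$ is a ball in $V = Z^{\mathrm{sm}}$. By analytic continuation, $\psi(B)$ and $\psi(\widetilde{V})$ have the same Zariski closure. This closure is stable under monodromy, hence under $H$, so by Lemma \ref{orbitlem} it is the closure of a single $H$-orbit of dimension $\dim(\mathbf{H}_Z \cdot F^\bullet_s)$. The displayed quantity is then $\delta(Z)$, and the two definitions of $\Delta_d$ agree.

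\end{document}
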